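\documentclass[11pt,envcountsame,envcountsect]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{framed}
\usepackage{times}
\usepackage[a4paper,hmargin=1in,vmargin=1.4in]{geometry}

\newcommand{\hil}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\ID}[1]{{\sf ID}_\pi^{#1}}
\newcommand{\err}{{\rm err}_\pi}
\newcommand{\myparagraph}[1]{\medskip\noindent{\sc #1.}}

\title{Two-Party Quantum Protocols Compose Above the Koashi--Imoto Rate
and Fail Completely Below It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine how far a two-party quantum protocol is from being
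composable in the honest-but-curious model of Salvail and
Sot\'akov\'a~\cite{SS09}. We let an ideal functionality act jointly on $n$ copies
of the protocol and exchange $Rn$ qubits with the simulator. For every
finite-dimensional protocol there is a sharp threshold at $R=Q$, the entropy of the
quantum part in the Koashi--Imoto decomposition of the adversary's states. Above
$Q$, all attacks are simulated with exponentially small error. Below $Q$, one attack
on two instances, which repeats a fixed measurement, is distinguished from every
simulation with advantage exponentially close to $1$. In particular, a protocol is
weakly self-composable if and only if the adversary's states commute.
\end{abstract}

\section{Introduction}

Quantum communication does not make bit commitment or oblivious transfer
secure~\cite{May97,LC97,Lo97}, but it does provide weak two-party primitives that
have no classical implementation. Salvail, Schaffner and Sot\'akov\'a~\cite{SSS09}
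study such protocols through their \emph{embeddings}, the pure states shared by
Alice and Bob just before they measure their outputs. To use a weak primitive as a
building block, one would like to replace it by an ideal functionality that accounts
for everything a curious party can do.

Salvail and Sot\'akov\'a~\cite{SS09} showed that a functionality with a classical
interface cannot do this for any correct non-trivial protocol. They ask Bob to
compare two systems, each in one of two pure states of overlap $\tau$. For a
suitable penalty on wrong answers, a coherent measurement has an expected payoff at
least $\tau(1-\tau)/10$ above that of any separable one. This shows that composition
fails, but leaves open how badly it fails and what it would cost to repair. It does
not exclude a functionality that treats many copies at once and releases a few
qubits. Nor does it say which protocols do compose.

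In this paper we answer these questions for all finite-dimensional protocols,
correct or not. Let $\rho_x$ be Bob's state, pure or mixed, when Alice outputs $x$.
Koashi and Imoto~\cite{KI02} split such a family into a classical, a quantum and a
redundant part. Let $Q$ be the entropy of the quantum part given the classical one.
We allow an ideal functionality to apply any joint operation to $n$ copies, to
communicate classically without limit, and to exchange $Rn$ qubits with the
simulator. Theorem~\ref{main} states that the error of the best simulation of two
instances is
\[
 2^{-\Omega(n)}\quad\mbox{if } R>Q,
 \qquad\qquad
 1-2^{-\Omega(n)}\quad\mbox{if } R<Q .
\]
We have $Q>0$ exactly when the $\rho_x$ do not commute, which includes every
protocol covered by~\cite{SS09}. Thus the constant gap of~\cite{SS09} becomes an
almost perfect distinguisher, and it survives quantum communication up to the
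optimal rate.

The upper bound is the compression scheme of Koashi and Imoto~\cite{KI01}, who also
proved that teleporting the states faithfully costs $Q$ ebits per copy.
Kuroiwa~\cite{Kur26} recently proved exponential strong converses for blind
compression, with and without entanglement assistance. These converses concern
transmitting the states themselves. A simulator has an easier task: it knows the
measurement in advance, it only has to produce a classical outcome, and it may
interact freely with both instances. Our lower bound shows that none of this lowers
the rate. Work on the advantage of joint measurements, such as~\cite{PW91} and the
analyses of state comparison in~\cite{KKB05,HHH18}, treats particular pure states
and a few copies. Bandyopadhyay et al.~\cite{BBKW09} bound the entanglement cost of
a measurement by the entanglement it can create. We use this idea too, but it
applies directly only if the measurement must be right on all inputs. Here it must
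be right only on products of the $\rho_x$, which in general span an exponentially
small fraction of the operator space. To our knowledge, the optimal rate for this
task was not known.

Our main technical step overcomes this lack of inputs. We show that any
non-commuting states suffice to \emph{force} Bell measurements on almost their whole
quantum part (Lemma~\ref{force}). We start from measurements that are determined by
their statistics because they are the unique optimum of a decision problem. Coupling
the copies weakly to a few extra ones then has the same effect as enlarging the set
of inputs, and the extra copies can be shared by arbitrarily many blocks. Finally,
convex duality turns the forced measurement into a payoff function, whose repetition
gives the exponential bound.

\section{Preliminaries}

\myparagraph{Protocols and Ensembles}
Following~\cite{SSS09,SS09}, a protocol $\pi$ is described by the final state
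$\ket{\psi}_{AA'BB'}$ of its purification. All four registers have finite dimension.
The honest outputs $X$ and $Y$ are obtained by measuring $A$ and $B$ in the
computational basis. An honest-but-curious Bob may instead process $BB'$ as he
likes, since Alice cannot notice. We treat a curious Bob throughout; the case of a
curious Alice is symmetric.

Let $\cX$ be the support of $P_X$, let $\rho_x$ be the state of $BB'$ given $X=x$,
and put $\rho=\sum_xP_X(x)\rho_x$. We work on the support $\hil$ of $\rho$, so that
$\rho>0$. The real span of the $\rho_x$ is denoted by $V$. For $z\in\cX^m$ we write
$P(z)=\prod_iP_X(z_i)$ and $\rho_z=\bigotimes_i\rho_{z_i}$. Entropies are in bits.

\myparagraph{The Koashi--Imoto Decomposition}
A \emph{decomposition} of the ensemble is a way of writing
\[
 \hil=\bigoplus_c\hil_c\otimes\hil'_c,\qquad
 \rho_x=\bigoplus_c p(c|x)\,\rho_{x,c}\otimes\omega_c ,
\]
where the states $\omega_c$ do not depend on $x$. Its \emph{algebra} consists of all
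operators $\bigoplus_cA_c\otimes\I$. There is a decomposition whose algebra $\cA$ is
contained in the algebra of every other~\cite{KI02,HJPW04}. For this one, write
$\rho=\bigoplus_cp(c)\,\bar\rho_c\otimes\omega_c$ and define
\[
 Q=\sum_cp(c)\,S(\bar\rho_c).
\]

\myparagraph{Schmidt Number}
A positive operator on a bipartite space has \emph{Schmidt number} at most $r$ if it
is a sum of terms $\proj{v}$ with $\ket{v}$ of Schmidt rank at most
$r$~\cite{TH00}. These operators form a closed cone, preserved by local conjugations
and local partial traces. A POVM has Schmidt number at most $r$ if all its elements
do. The case $r=1$ is that of separable POVMs.

\emph{Matrix units} are non-zero operators $e_{uv}$ with $e_{uv}^\dagger=e_{vu}$ and
$e_{uv}e_{u'v'}=\delta_{vu'}e_{uv'}$. A \emph{Bell projector of size $d$} is an
operator $\Phi=\frac1d\sum_{u,v=1}^de_{uv}\otimes e'_{uv}$ built from matrix units
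on the two sides. It tests for a maximally entangled state of two $d$-dimensional
subsystems. Sizes multiply under tensor products. If $\Omega\geq0$ has Schmidt
number at most $r$, then
\begin{equation}\label{bellbound}
 \tr(\Phi\,\Omega)\leq\frac rd\,\tr\Omega .
\end{equation}
For $\mathbb{C}^d\otimes\mathbb{C}^d$ this is shown in~\cite{TH00}. The general case
follows by local projections and partial traces.

\myparagraph{Rigid Measurements}
We write $K\circ A=\frac12(KA+AK)$. For $\sigma>0$, the map $K\mapsto K\circ\sigma$
is a bijection of the Hermitian operators. Its inverse
$A\mapsto2\int_0^\infty e^{-s\sigma}Ae^{-s\sigma}ds$ preserves positivity.

Let $W$ be a real space of Hermitian operators that contains a positive definite
element. Two POVMs $M,M'$ with the same finite outcome set are
\emph{$W$-equivalent} if $\tr(M_kA)=\tr(M'_kA)$ for all $k$ and all $A\in W$. We
call the following projective measurements \emph{basic} for $W$:
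\begin{enumerate}
\item[(a)] $\{\Pi,\I-\Pi\}$, where $\Pi$ projects on the strictly positive
eigenspaces of some $A\in W$;
\item[(b)] the spectral measurement of a Hermitian $L$ such that $L\circ\sigma\in W$
for some positive definite $\sigma\in W$.
\end{enumerate}
These are Helstrom's optimal test~\cite{Hel76} and Personick's optimal
estimator~\cite{Per71}. A \emph{$W$-tree} is a finite adaptive sequence of them: at
a node with projector $\Pi$, one may apply a measurement on the range of $\Pi$ that
is basic for the \emph{compressed space} $\Pi W\Pi$. The projectors at the leaves
form a measurement.

\begin{lemma}\label{rigid}
The measurement formed by the leaves of a $W$-tree is $W$-equivalent to no other
POVM.
\end{lemma}

\begin{proof}
In case (a), let $0\leq M'\leq\I$ have the same statistics as $\Pi$. Then
$\tr(M'A)=\tr(\Pi A)$ forces $M'$ to be the identity on the range of $\Pi$, so
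$M'\geq\Pi$. Testing against a positive definite element of $W$ gives $M'=\Pi$.

In case (b), every POVM $M'$ whose outcomes carry real labels $\nu(k)$ satisfies
\begin{equation}\label{cost}
 \sum_k\tr\big[M'_k(L-\nu(k))\sigma(L-\nu(k))\big]
 =\tr(L\sigma L)-\sum_k\tr\big[M'_k\big(2\nu(k)L\circ\sigma-\nu(k)^2\sigma\big)\big].
\end{equation}
So the left side takes the same value on $W$-equivalent POVMs. It vanishes for the
spectral measurement $\{P_\nu\}$, labelled by the eigenvalues. For an equivalent
$M'$ we get $(L-\nu)M'_\nu=0$, hence $M'_\nu\leq P_\nu$. Both families sum to $\I$,
so they are equal.

For a tree, apply this to the first measurement. The elements of $M'$ below an
outcome $\Pi$ then sum to $\Pi$, and form a POVM on its range. Now use induction on
the depth.
\qed
\end{proof}

Note that a $U$-tree, tensored with the identity, is a $(W\otimes U)$-tree. To see
this, tensor the elements of $U$ that define it with a positive definite element
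of~$W$.

\section{Non-Trivial Protocols and Commutativity}

We first relate $Q$ to the protocols considered in~\cite{SS09}. There a protocol is
\emph{correct} if the mutual informations $S(XA';Y)$ and $S(X;YB')$ both equal
$I(X;Y)$. Let $X\searrow Y$ be the random variable that takes the value $P_{Y|X=x}$
when $X=x$. A correct protocol is \emph{trivial} if $S(X\searrow Y|BB')=0$ or
$S(Y\searrow X|AA')=0$.

\begin{lemma}\label{commute}
\begin{enumerate}
\item[(i)] $Q=0$ if and only if the states $\rho_x$ commute.
\item[(ii)] Every correct non-trivial protocol has $Q>0$.
\item[(iii)] If $Q>0$, there are a positive definite $\varrho\in V$ and a Hermitian
$L$ such that $L\circ\varrho\in V$ and $[L,\varrho]\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\rho>0$, we have $Q=0$ exactly when all $\hil_c$ are one-dimensional, and
then the $\rho_x$ commute. Conversely, a common eigenbasis is a decomposition with a
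commutative algebra, so $\cA$ is commutative.

(ii) Suppose that the $\rho_x$ have a common eigenbasis $\{\ket{c}\}$. Given $X=x$,
the state of $A'BB'$ has a Schmidt decomposition
$\sum_c\sqrt{\lambda_{x,c}}\ket{a_{x,c}}\ket{c}$. By correctness, $Y$ is independent
of $A'$ given $X=x$. Hence, whenever $\lambda_{x,c}>0$, the honest measurement of
$\ket{c}$ has distribution $P_{Y|X=x}$. So Bob learns $X\searrow Y$ by measuring
$c$, and the protocol is trivial.

(iii) If $[\rho_x,\rho_{x'}]\neq0$, then one of $\rho$ and $\rho+\rho_x$ does not
commute with $\rho_{x'}$. Call it $\varrho$ and solve $L\circ\varrho=\rho_{x'}$. If
$L$ commuted with $\varrho$, so would $\rho_{x'}$.
\qed
\end{proof}

\section{Ideal Functionalities with a Quantum Interface}

The most permissive functionality of~\cite{SS09} holds Bob's part of one copy,
applies any measurements that are requested, and returns their outcomes. We extend
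it in two directions. As in~\cite{SS09}, it acts only on Bob's registers, so it
reveals nothing that the real protocol hides.

\begin{definition}
The functionality $\ID{n,q}$ runs $n$ copies of $\pi$, gives Alice her honest
outputs, and keeps Bob's $n$ registers. On request, and any number of times, it
applies an arbitrary instrument to these registers and to a private workspace, and
returns the classical outcome. It also sends and receives qubits on request, at most
$q$ in total.
\end{definition}

The setting of~\cite{SS09} is $\ID{1,0}$. A \emph{simulator} is a computationally
unbounded quantum machine with access to independent instances of $\ID{n,q}$.

\begin{lemma}\label{schmidt}
The classical output of a simulator using two instances of $\ID{n,q}$ is the outcome
of a POVM on $\hil^{\otimes n}\otimes\hil^{\otimes n}$ of Schmidt number at most
$2^q$.
\end{lemma}

\begin{proof}
This is the argument of Yao and Kremer~\cite{Yao93,Kre95}. Regard the first instance
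as one party and everything else as the other. Refine all instruments so that each
outcome has one Kraus operator, and fix the outcomes. The transfer of a qubit is a
sum of two product operators, so the total Kraus operator is a sum of at most $2^q$
products. Expanding the final registers in a product basis, we see that it
contributes terms $\proj{v}$ with $\ket{v}$ of Schmidt rank at most $2^q$.
\qed
\end{proof}

\section{Simulation}

An \emph{attack} on $m$ instances is any strategy of a Bob who holds his registers
of all $mn$ copies. An \emph{environment} receives Alice's outputs, interacts with
Bob or with the simulator, and then accepts or rejects. Its \emph{advantage} is the
absolute difference of its acceptance probabilities in the two cases. We define
\[
 \err(n,q,m)=\sup_{\rm attacks}\ \inf_{\rm simulators}\ \sup_{\rm environments}\
 \mbox{advantage},
\]
where the simulator uses $m$ instances of $\ID{n,q}$. The protocol is \emph{weakly
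self-composable} against Bob if $\err(1,0,m)=0$ for all $m$. Our upper bounds allow
quantum interaction with the environment. Our lower bounds only use attacks that
measure and announce the outcome.

\begin{example}\label{classical}
Let the $\rho_x$ commute. The simulator has each copy measured in a common
eigenbasis, prepares the basis vectors obtained, and runs the attack on them. This
reproduces the real state exactly, so $\err(1,0,m)=0$ for all $m$.
\end{example}

In general the simulator can use the compression scheme of~\cite{KI01}.

\begin{lemma}\label{upper}
For $R>Q$ there is $c>0$ such that $\err(n,\lfloor Rn\rfloor,m)\leq m2^{-cn}$ for
all large $n$ and all $m$.
\end{lemma}

\begin{proof}
Put $q=\lfloor Rn\rfloor$. Each instance measures and announces the labels
$c_1,\dots,c_n$ and discards the factors $\hil'_{c_i}$. It then projects on the
eigenvectors of $\bigotimes_i\bar\rho_{c_i}$ with eigenvalue at least $2^{-q}$. They
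span at most $2^q$ dimensions, so the result can be sent to the simulator, which
restores the states $\omega_{c_i}$ and runs the attack. The negative logarithm of
the eigenvalue is a sum of $n$ bounded i.i.d.\ variables of mean $Q$. By Hoeffding's
inequality the projection fails with probability $2^{-\Omega(n)}$. By the gentle
measurement lemma~\cite{Win99}, the joint state with Alice's outputs changes by
$2^{-\Omega(n)}$ in trace distance. These errors add over the instances.
\qed
\end{proof}

\section{Self-Composability of Two Copies}

Before turning to rates, we show that Example~\ref{classical} is the only case in
which classical functionalities compose, even for two copies. The measurement below
plays, for arbitrary mixed states, the role of the comparison measurement
of~\cite{KKB05} in~\cite{SS09}.

\begin{theorem}\label{twocopies}
If the $\rho_x$ do not commute, then $\err(1,0,2)>0$.
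\end{theorem}

\begin{proof}
Take $\varrho$ and $L$ from Lemma~\ref{commute}. Let $P_u$ be the spectral projector
of $L$ for the eigenvalue $u$, and write $A_{uv}=P_uAP_v$ for any operator $A$. Let
$\ell$ be the largest eigenvalue with $[P_\ell,\varrho]\neq0$. Let $\ell'$ be the
largest other eigenvalue with $\varrho_{\ell\ell'}\neq0$, so that $\ell'<\ell$. The
operator $C=(L-\ell)\circ\varrho\in V$ has blocks
$C_{uv}=(\frac{u+v}2-\ell)\varrho_{uv}$.

Consider the following $V^{\otimes2}$-tree. First measure $L\otimes\I+\I\otimes L$.
On the outcome $\ell+\ell'$, with projector $\Pi$, measure the projector $F$ on the
positive eigenspaces of $A=\Pi(C\otimes C)\Pi$. We claim that $F$ is not separable.

Suppose $u+v=\ell+\ell'$ and $C_{\ell u}\otimes C_{\ell'v}\neq0$. As
$C_{\ell\ell}=0$, we have $u\leq\ell'$ and so $v\geq\ell$. As
$\varrho_{\ell'v}\neq0$, we also have $v\leq\ell$. Thus $(u,v)=(\ell',\ell)$. By
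symmetry, $A$ commutes with
$\Pi'=P_\ell\otimes P_{\ell'}+P_{\ell'}\otimes P_\ell$. Moreover $\Pi'A$ is non-zero
and both of its diagonal blocks vanish. It follows that $\tr(\Pi'FA)>0$, so $\Pi'F$
is not block diagonal.

Now $\Pi'F$ is the compression of $F$ by the product projector
$(P_\ell+P_{\ell'})^{\otimes2}$, so it is separable if $F$ is. A product vector in
the range of $\Pi'$ lies in one of the two blocks, since otherwise it would have a
component in $P_\ell\otimes P_\ell$. Hence a separable $\Pi'F$ would be block
diagonal. This proves the claim.

By Lemma~\ref{rigid}, no separable POVM has the statistics of this tree on all
$\rho_x\otimes\rho_{x'}$. The separable POVMs with these outcomes form a compact
set, so the statistical distance is bounded away from zero. Lemma~\ref{schmidt}
completes the proof.
\qed
\end{proof}

\section{A Game That Cannot Be Won Below Rate $Q$}

The game in Fig.~\ref{fig:challenge} is played on two batches of $n$ copies of
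$\pi$. Its parameters are an integer $N$, a finite set $\mathcal{K}$ of answers, a
function $f:\cX^{2N}\times\mathcal{K}\to\mathbb{R}$, and a number $\gamma>0$. None
of them depends on $n$. Schmidt numbers and Bell projectors refer to the cut between
the batches.

\begin{figure}[ht]
\begin{framed}
\noindent{\sc challenge}:
\begin{enumerate}
\item The copies are arranged in $T=\lfloor n/N\rfloor$ rounds, each containing $N$
copies from either batch. Remaining copies are ignored.
\item Alice measures honestly. Let $z_i\in\cX^{2N}$ be her outputs in round $i$.
\item Bob sends $k_1,\dots,k_T\in\mathcal{K}$.
\item The payoff is $\frac1T\sum_if(z_i,k_i)$. Alice accepts if it is at least
$-\gamma/4$.
\end{enumerate}
\end{framed}
\caption{A test of Bob's measurement statistics.}\label{fig:challenge}
\end{figure}

\begin{theorem}\label{game}
Let $0\leq R<Q$. There are parameters for the game, a POVM $M$ on
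$\hil^{\otimes N}\otimes\hil^{\otimes N}$, and $c>0$ such that for all large $n$:
\begin{enumerate}
\item[(i)] if Bob applies $M$ in every round, Alice accepts with probability at
least $1-2^{-cn}$;
\item[(ii)] if Bob applies any POVM of Schmidt number at most $2^{Rn}$ to the $2n$
copies, Alice accepts with probability at most $2^{-cn}$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first is proved in Appendix~\ref{app}. To read it,
note that measuring $M'$ on a state $\sigma$ leaves a purifying system in the
unnormalized state $\sigma^{1/2}M'_k\sigma^{1/2}$, up to a transpose. The lemma says
that every measurement with the right statistics swaps almost $NQ$ ebits onto the
purifying systems.

\begin{lemma}\label{force}
Let $Q>0$ and $0<\eta<\frac14$. There are positive integers $N,t,j$ with
$j\geq1/\eta$ and $tj\geq(1-\eta)NQ$, a POVM $M=\{M_k\}_{k\in\mathcal{K}}$ on
$\hil^{\otimes N}\otimes\hil^{\otimes N}$, and for each $k$ Bell projectors
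$\Phi_{k,1},\dots,\Phi_{k,t}$ of size $2^j$ acting on disjoint sets of copies, with
the following property. Put $\sigma=\rho^{\otimes2N}$ and
$B_k=\frac1t\sum_i\Phi_{k,i}$. Then every POVM $M'$ that is
$V^{\otimes2N}$-equivalent to $M$ satisfies
\[
 \sum_k\tr\big(\sigma^{1/2}M'_k\sigma^{1/2}B_k\big)\geq1-\eta .
\]
\end{lemma}

The second lemma converts this statement about exact simulation into an operator
inequality. Put $\theta=1-2\eta$ and $p(z,k)=P(z)\tr(M_k\rho_z)$. The operators
$E_z=P(z)\sigma^{-1/2}\rho_z\sigma^{-1/2}$, for $z\in\cX^{2N}$, form a POVM.

\begin{lemma}\label{dual}
There are a real function $f$, a Hermitian operator $J$, and numbers
$\alpha\in[0,1]$ and $\gamma>0$ such that $\sum_{z,k}p(z,k)f(z,k)=0$,
$\tr(J\sigma)=0$, and
\begin{equation}\label{opineq}
 \sum_zf(z,k)E_z\leq J+\alpha(B_k-\theta\I)-\gamma\I\qquad\mbox{for all }k.
\end{equation}
\end{lemma}

\begin{proof}
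For a family $\omega=(\omega_k)$ of positive operators of total trace $1$, put
\[
 \Lambda(\omega)=\Big(\big(\tr(\omega_kE_z)-p(z,k)\big)_{z,k}\,,\
 \sum_k\omega_k-\sigma\Big),\qquad b(\omega)=\sum_k\tr(\omega_kB_k).
\]
If $\Lambda(\omega)=0$, then $M'_k=\sigma^{-1/2}\omega_k\sigma^{-1/2}$ is a POVM
equivalent to $M$, so $b(\omega)>\theta$. Hence the compact convex set of all pairs
$(\Lambda(\omega),b(\omega))$ misses the half-line $\{0\}\times(-\infty,\theta]$.
Strict separation gives $f$, $J$, $\alpha\geq0$ and $\gamma>0$ such that, for all
$\omega$,
\[
 -\sum_{z,k}f(z,k)\big(\tr(\omega_kE_z)-p(z,k)\big)
 +\tr J\Big(\sum_k\omega_k-\sigma\Big)+\alpha\big(b(\omega)-\theta\big)\geq\gamma .
\]
Rescale so that $\alpha\leq1$. Adding a constant to $f$, or a multiple of $\I$ to
$J$, does not change the left side, so we may impose the two normalizations. Taking
$\omega$ concentrated on one $k$ now gives~(\ref{opineq}).
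\qed
\end{proof}

\begin{proof}[of Theorem~\ref{game}]
Choose $0<\eta<\frac14$ with $(1-4\eta)(1-\eta)Q>R$, and take the parameters from
Lemmas~\ref{force} and~\ref{dual}. If Bob applies $M$ in every round, the values
$f(z_i,k_i)$ are bounded and i.i.d.\ with mean zero. So (i) follows from Hoeffding's
inequality.

For (ii), let $M'$ be Bob's POVM, with outcomes ${\bf k}=(k_1,\dots,k_T)$. Conjugate
$M'_{\bf k}$ by $(\rho^{\otimes2n})^{1/2}$ and trace out the ignored copies. The
resulting operators $\Omega_{\bf k}$ have Schmidt number at most $2^{Rn}$, and
\[
 \sum_{\bf k}\Omega_{\bf k}=\sigma^{\otimes T},\qquad
 \Pr[z_1,\dots,z_T,{\bf k}]=\tr\Big(\Omega_{\bf k}\bigotimes_iE_{z_i}\Big).
\]
We bound an exponential moment of the payoff in three steps.

\textbf{1.} The two operators on the right of~(\ref{opineq}) need not commute. We
separate them with the geometric mean
$C\#D=C^{1/2}(C^{-1/2}DC^{-1/2})^{1/2}C^{1/2}$ of positive definite operators. It is
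multiplicative under tensor products and satisfies
$C\#D\leq\frac12(C+D)$~\cite{Bha07}. For small $s>0$ put
\[
 F_k=\sum_ze^{sf(z,k)}E_z,\qquad C=\I+2sJ,\qquad D_k=e^{2s\alpha(B_k-\theta\I)} .
\]
Then $F_k=\I+s\sum_zf(z,k)E_z+O(s^2)$ and
$C\#D_k=\I+s(J+\alpha(B_k-\theta\I))+O(s^2)$. By~(\ref{opineq}) we can fix $s>0$,
independently of $n$, such that $C>0$, $e^{2s}\leq2$, and
$0\leq F_k\leq e^{-s\gamma/2}\,C\#D_k$ for all $k$. Taking tensor products gives
\begin{equation}\label{split}
 \bigotimes_iF_{k_i}\leq\frac12e^{-s\gamma T/2}
 \Big(C^{\otimes T}+\bigotimes_iD_{k_i}\Big).
\end{equation}

\textbf{2.} For the first term,
$\sum_{\bf k}\tr(\Omega_{\bf k}C^{\otimes T})=(\tr\sigma C)^T=1$. For the second, the
answer ${\bf k}$ names $tT$ Bell projectors on disjoint sets of copies. Let
$Z_{\bf k}$ be their sum, so that
$\bigotimes_iD_{k_i}=\exp(2s\alpha(Z_{\bf k}/t-\theta T))$. This operator is at most
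$1$ where $Z_{\bf k}<\theta tT$, and at most $2^T$ everywhere. The projector on
$Z_{\bf k}\geq\theta tT$ is bounded by the sum of all products of
$\lceil\theta tT\rceil$ distinct projectors among the $tT$. There are at most
$2^{tT}$ such products, each a Bell projector of size at least $2^{j\theta tT}$.
By~(\ref{bellbound}),
\[
 \sum_{\bf k}\tr\Big(\Omega_{\bf k}\bigotimes_iD_{k_i}\Big)
 \leq1+2^{Rn-(j\theta-2)tT}\leq2 .
\]
The last inequality holds for large $n$, because
$(j\theta-2)tT\geq(1-4\eta)jtT\geq(1-4\eta)(1-\eta)QNT$.

\textbf{3.} By~(\ref{split}), the expectation of $\exp(s\sum_if(z_i,k_i))$ is at most
$\frac32e^{-s\gamma T/2}$. By Markov's inequality, Alice accepts with probability at
most $\frac32e^{-s\gamma T/4}$.
\qed
\end{proof}

\section{The Threshold for Composition Is $Q$}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\pi$ be any finite-dimensional two-party quantum protocol, and let $R\geq0$
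with $R\neq Q$. There is $c>0$ such that, for all large $n$ and all $m\geq2$,
\[
 \err(n,\lfloor Rn\rfloor,m)\leq m2^{-cn}\quad\mbox{if }R>Q,\qquad
 \err(n,\lfloor Rn\rfloor,m)\geq1-2^{-cn}\quad\mbox{if }R<Q .
\]
In the second case, one attack and one environment work against all simulators.
\end{theorem}

\begin{proof}
The first case is Lemma~\ref{upper}. For the second, the environment plays Alice in
the game on the first two instances, and the attack applies $M$ in every round.
Further instances are independent of the game, so the simulator could run them
itself. By Lemma~\ref{schmidt}, its answer comes from a POVM of Schmidt number at
most $2^{Rn}$. Theorem~\ref{game} gives an advantage of at least $1-2\cdot2^{-cn}$,
and we decrease $c$.
\qed
\end{proof}

\begin{corollary}
A protocol is weakly self-composable against Bob if and only if the states $\rho_x$
commute. Otherwise $\err(1,0,2)>0$ and $\err(1,0,m)\geq1-2^{-\Omega(m)}$. The second
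alternative holds for every correct non-trivial protocol.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{commute}, Example~\ref{classical} and Theorem~\ref{twocopies}.
For the exponential bound, note that $\ID{n,0}$ can emulate $n$ instances of
$\ID{1,0}$, and apply Theorem~\ref{main} with $R=0$ and $n=\lfloor m/2\rfloor$.
\qed
\end{proof}

We close with some values of the threshold. For the \emph{regular} embeddings
of~\cite{SSS09}, the registers $A'$ and $B'$ are trivial and the $\rho_x$ are pure.
Join $x$ and $x'$ if their states are not orthogonal, and let $C$ be the connected
component of $X$. In any decomposition the $\hil'_c$ are one-dimensional and each
component lies in one summand. The components themselves give a decomposition, so
$Q=S(\rho)-H(C)$. For a connected graph, the threshold is the whole entanglement of
the embedding.

In the canonical embedding of randomized one-out-of-two oblivious transfer, Bob
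holds $\frac1{\sqrt2}(\ket{0,x_0}+\ket{1,x_1})$. Here $\rho$ has eigenvalues
$\frac12,\frac14,\frac14$, so $Q=\frac32$. The last example of~\cite{SS09} has the
equiprobable states $\frac{\sqrt3}2\ket0\pm\frac12\ket1$, and
$Q=h(\frac14)\approx0.81$, where $h$ is the binary entropy. Noise does not help in
this example. If Bob's qubit is replaced by the maximally mixed state with
probability $\lambda<1$, the two states still do not commute, and
$Q=h(\frac{1+\lambda}4)$. As $\lambda\to1$, Bob's information about $X$ vanishes
while the threshold rises to a full qubit per copy.

Our proof uses compactness and gives no explicit value of $c$ below the threshold.
It also leaves open the behaviour at $R=Q$.

\appendix
\section{Lemma~\ref{force} from the Proof of Theorem~\ref{game}}\label{app}

Throughout this appendix $Q>0$. We prove five auxiliary lemmas.
Lemmas~\ref{ancilla} and~\ref{probe} show that a bounded number of extra copies has
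the effect of enlarging the space of inputs. Lemmas~\ref{jordan} and~\ref{bell} show
that repeated enlargement makes a Bell measurement basic. Lemma~\ref{share} shows
that many blocks can share the extra copies.

\myparagraph{Guaranteed Scores}
A \emph{scoring} $\Xi$ is a finite family of positive operators $\Xi_b$. A
\emph{strategy} is a finite POVM $M$ with a label $b(k)$ for each outcome. Define
\[
 \beta(W,\Xi)=\sup_M\ \min_{M'}\ \sum_k\tr(M'_k\,\Xi_{b(k)}),
\]
where $M$ ranges over strategies and $M'$ over the POVMs $W$-equivalent to $M$. This
quantity is non-negative and non-decreasing in $W$. If $\{\Pi_u\}$ are the leaves of
a $W$-tree, then
\begin{equation}\label{branch}
 \beta(W,\Xi)\geq\sum_u\beta(\Pi_uW\Pi_u,\Pi_u\Xi\Pi_u).
\end{equation}
Indeed, combine one strategy for each leaf. By Lemma~\ref{rigid}, an equivalent POVM
splits into equivalent POVMs on the leaves. Next, for a non-zero $\tau\geq0$,
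\begin{equation}\label{idle}
 \beta(W',\Xi\otimes\tau)\geq\tr(\tau)\,\beta(W,\Xi)
 \qquad\mbox{whenever }W'\supseteq W\otimes\tau .
\end{equation}
For if $M'$ is $W'$-equivalent to $M\otimes\I$, then the partial traces
$\tr_2[M'_k(\I\otimes\tau)]/\tr\tau$ form a POVM that is $W$-equivalent to $M$. When
$\Xi$ is fixed we write
\[
 \beta_a(W)=\beta(W\otimes V^{\otimes a},\,\Xi\otimes\rho^{\otimes a})
\]
for the score with $a$ extra copies. By~(\ref{idle}) it is non-decreasing in $a$.

\myparagraph{Enlarging the Space of Inputs}
We first use extra copies to prepare a probe that behaves like a qubit.

\begin{lemma}\label{ancilla}
There are an integer $a_0$ and a leaf of a $V^{\otimes a_0}$-tree whose compressed
space $U$ contains operators $D$, $ZD$ and $L\circ D$, where $D>0$, $Z$ is a
Hermitian unitary commuting with $D$, and $L$ is Hermitian, invertible and
anticommutes with $Z$.
\end{lemma}

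\begin{proof}
Take $\varrho$ from Lemma~\ref{commute} and call the accompanying operator $L_0$.
Let $P_u$ be the spectral projectors of $L_0$, put $\varrho_{uv}=P_u\varrho P_v$,
and fix eigenvalues $\ell<\ell'$ with $\varrho_{\ell\ell'}\neq0$. Let $a$ be the
number of distinct sums $u+v$ of two eigenvalues.

On $a$ copies, measure in turn the difference between $L_0$ on copy $1$ and $L_0$ on
copy $i$, for $i=2,\dots,a$. These observables commute, so each measurement is basic
of type (b) with respect to the current compression of $\varrho^{\otimes a}$. If all
outcomes are $0$, we reach the projector $\sum_uP_u^{\otimes a}$. Call its summands
\emph{levels}, and put $T_{uv}=\varrho_{uv}^{\otimes a}$. For $0\leq i\leq a$, the
operator $(L_0\circ\varrho)^{\otimes i}\otimes\varrho^{\otimes(a-i)}$ compresses to
$\sum_{u,v}(\frac{u+v}2)^iT_{uv}$. By polynomial interpolation, the compressed space
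contains $\sum_{u+v=s}T_{uv}$ for every $s$.

If $u$ is the smallest or the largest remaining level, the sum for $s=2u$ is just
$T_{uu}$, which is positive definite on that level. So a measurement of type (a) can
remove the level. Remove in this way all levels outside $[\ell,\ell']$. The
compressed space now contains $T_+=T_{\ell\ell}$ and $T_-=T_{\ell'\ell'}$. One more
measurement of type (a) takes us to the support of $T_++T_-$. There the sum for
$s=\ell+\ell'$ becomes $G=T_{\ell\ell'}+T_{\ell'\ell}\neq0$. It anticommutes with
the operator $Z_0$ that equals $\pm1$ on the support of $T_\pm$.

The operator $G$ may be singular. To repair this, run the same tree on $a$ further
copies, so that $a_0=2a$, and then measure the positive part of $G\otimes G$. Let
$S_+$ and $S_-$ be the positive and negative spectral subspaces of $G$. We reach the
leaf $S=(S_+\otimes S_+)\oplus(S_-\otimes S_-)$. It is invariant under
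$Z_0\otimes Z_0$, whose restriction we call $Z$. Let $D_+$, $D_-$ and $G'$ be the
compressions to $S$ of
\[
 T_+\otimes T_++T_-\otimes T_-,\qquad T_+\otimes T_-+T_-\otimes T_+,\qquad
 G\otimes(T_++T_-).
\]
All three lie in $U$. The operator $D_\pm$ is positive definite on the
$\pm1$-eigenspace of $Z$ and zero on the other. The operator $G'$ anticommutes with
$Z$. It is invertible, being the direct sum of a positive definite operator on
$S_+\otimes S_+$ and a negative definite one on $S_-\otimes S_-$.

Put $D=\lambda D_++D_-$ with $\lambda>0$, so that $D,ZD\in U$, and solve
$L\circ D=G'$. By uniqueness, $ZLZ=-L$. The block of $L$ between the eigenspaces of
$Z$ satisfies $\lambda D_+L_{+-}+L_{+-}D_-=2G'_{+-}$. Hence
$\lambda L_{+-}\to2D_+^{-1}G'_{+-}$ as $\lambda\to\infty$, and $L$ is invertible for
large $\lambda$.
\qed
\end{proof}

Fix a positive definite $\sigma\in W$. An \emph{enlargement} replaces $W$ by
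$W+K\circ W$, for some Hermitian $K$ with $K\circ\sigma\in W$. The next lemma
realizes an enlargement by a weak coupling to the probe, in the spirit of the
perturbation gadgets of~\cite{KKR06}. Its cost does not depend on the size of the
system on which $W$ acts.

\begin{lemma}\label{probe}
For each $\delta>0$ there is an integer $a(\delta)$, depending only on $\delta$ and
the ensemble, such that for every $W$, every enlargement $W'$ of $W$, every scoring
and every $a\geq0$,
\[
 \beta_{a+a(\delta)}(W)\geq(1-\delta)\,\beta_a(W').
\]
\end{lemma}

\begin{proof}
Let $W'=W+K\circ W$. It suffices to find $p>0$, depending only on the ensemble, with
\begin{equation}\label{onestep}
 \beta_{a_0}(W)\geq p\,\beta_0(W')+(1-p)\,\beta_0(W).
\end{equation}
Indeed, applying this to $W\otimes V^{\otimes b}$ and $K\otimes\I$ gives
$\beta_{b+a_0}(W)\geq p\beta_a(W')+(1-p)\beta_b(W)$ for all $b\geq a$. Therefore
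$\beta_{a+ia_0}(W)\geq(1-(1-p)^i)\beta_a(W')$.

Take $U,D,Z,L$ from Lemma~\ref{ancilla}, and let $\tau\in U$ be the compression of
$\rho^{\otimes a_0}$. Let $P_\nu$ be the spectral projectors of $L$; we also write
$P_\nu$ for $\I\otimes P_\nu$. Define
\[
 E_\nu=\begin{cases}P_\nu ZDP_\nu&\mbox{if this is non-zero,}\\
 P_\nu DP_\nu&\mbox{otherwise,}\end{cases}
 \qquad W_\nu=W\otimes P_\nu UP_\nu+(K\circ W)\otimes E_\nu .
\]
The core of the proof is the inequality
\begin{equation}\label{tilt}
 \beta(W\otimes U,\Xi\otimes\tau)\geq\sum_\nu\beta(W_\nu,\Xi\otimes P_\nu\tau P_\nu).
\end{equation}

\textbf{1.} (A tilted strategy.) For small $g>0$ put
$L_g=\I\otimes L+gK\otimes Z$. Since $Z$ commutes with $D$,
\[
 L_g\circ(\sigma\otimes D)=\sigma\otimes(L\circ D)+g\,(K\circ\sigma)\otimes ZD
 \ \in\ W\otimes U .
\]
The operator $S=\frac12K\otimes ZL^{-1}$ is anti-Hermitian and satisfies
$[S,\I\otimes L]=K\otimes Z$. So the unitary $R_g=e^{gS}$ satisfies
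\begin{equation}\label{rotate}
 R_g^\dagger L_gR_g=\I\otimes L+O(g^2).
\end{equation}
For each $\nu$, fix a strategy $\{M_{\nu k}\}_k$ on the range of $P_\nu$. The
constants in $O(\cdot)$ may depend on everything except $g$. Consider the strategy
$\{R_gM_{\nu k}R_g^\dagger\}_{\nu,k}$. Write a $(W\otimes U)$-equivalent POVM of
minimal score as $\{R_gM^g_{\nu k}R_g^\dagger\}$.

\textbf{2.} (Equivalent POVMs follow the tilt.) Apply~(\ref{cost}) to $L_g$ and
$\sigma\otimes D$, giving the outcome $(\nu,k)$ the real label $\nu$.
By~(\ref{rotate}) we have $(L_g-\nu)R_gP_\nu=O(g^2)$, so for our strategy the left
side of~(\ref{cost}) is $O(g^4)$. The same then holds for the equivalent POVM. All
terms are non-negative and $\sigma\otimes D>0$. Using~(\ref{rotate}) again, we get
$(\I\otimes L-\nu)(M^g_{\nu k})^{1/2}=O(g^2)$. Hence the difference
$\Delta=M^g_{\nu k}-M_{\nu k}$ satisfies
\begin{equation}\label{support}
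 \Delta=P_\nu\Delta P_\nu+O(g^2).
\end{equation}

\textbf{3.} (The first order in $g$.) Write $P=P_\nu$. For $A\in W$ and $C\in U$,
equivalence says that $\tr[\Delta R_g^\dagger(A\otimes C)R_g]=0$. We expand
$R_g^\dagger(A\otimes C)R_g=A\otimes C-g[S,A\otimes C]+O(g^2)$. Using~(\ref{support})
and the identities $PZL^{-1}=-PZ/\nu$ and $ZL^{-1}P=ZP/\nu$, we obtain
\begin{equation}\label{first}
 \tr\Delta\Big(A\otimes PCP+\frac g{2\nu}\big(KA\otimes PZCP+AK\otimes PCZP\big)\Big)
 =O(g^2).
\end{equation}
In particular $\tr[\Delta(A\otimes PCP)]=O(g)$. We now choose $C$ with $PCP=0$. If
$PZDP=0$, take $C=ZD$, for which $PZCP=PCZP=PDP$. Otherwise take
$C=(L-\nu)\circ D$. Then $CP=\frac12(L-\nu)DP$ and $PZ(L-\nu)=-2\nu PZ$, so
$PZCP=PCZP=-\nu PZDP$. In both cases, dividing~(\ref{first}) by $g$ gives
\[
 \tr\big[\Delta\big((K\circ A)\otimes E_\nu\big)\big]=O(g).
\]
Let $g\to0$ along a sequence on which $M^g$ converges. By~(\ref{support}), the limit
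consists of one POVM on the range of each $P_\nu$. By the two estimates just
obtained, this POVM is $W_\nu$-equivalent to $\{M_{\nu k}\}_k$. The scores converge
as well, since $R_g\to\I$, and each is at most the left side of~(\ref{tilt}). As the
strategies were arbitrary, (\ref{tilt}) follows.

\textbf{4.} (Collecting the branches.) Fix one eigenvalue $\nu$ and solve
$L'\circ(P_\nu\tau P_\nu)=E_\nu$ on the range of $P_\nu$. Since
$E_\nu\in P_\nu UP_\nu$, the spectral measurement of $\I\otimes L'$ is basic for
$W_\nu$. Since $E_\nu\neq0$, the operator $L'$ has a spectral projector $P'$ with
eigenvalue $\mu\neq0$. With $\omega=P'\tau P'$ we have $P'E_\nu P'=\mu\omega$. So
the compression of $W_\nu$ by $P'$ contains $W'\otimes\omega$.

Now apply~(\ref{branch}) to the tree of Lemma~\ref{ancilla}, then~(\ref{tilt}) at
its special leaf, and then~(\ref{branch}) to $L'$. The resulting branches correspond
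to projectors $\Pi$ on $\hil^{\otimes a_0}$ that sum to $\I$. In each branch the
scoring is $\Xi\otimes\Pi\rho^{\otimes a_0}\Pi$ and the space contains
$W\otimes\Pi\rho^{\otimes a_0}\Pi$. By~(\ref{idle}), the branch contributes at least
$\tr(\Pi\rho^{\otimes a_0})\beta_0(W)$. The branch $P'$ contributes at least
$\tr(\omega)\beta_0(W')$. This is~(\ref{onestep}) with $p=\tr\omega>0$, and $\omega$
depends only on the ensemble.
\qed
\end{proof}

\myparagraph{The Closure under Enlargements}
Keep $\sigma\in W$ fixed, and let $\overline W$ be the smallest space containing $W$
that no enlargement increases. It is reached from $W$ in finitely many enlargements.
Let $\cL$ be the space of Hermitian $K$ with $K\circ\sigma\in\overline W$. Then
$\I\in\cL$ and $\cL\circ\overline W\subseteq\overline W$. The structure in the next
lemma is that of the sufficient Jordan algebras studied in~\cite{LW26,Yam26}. What
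we need is that enlargements alone reach it.

\begin{lemma}\label{jordan}
The space $\cL$ contains the spectral projectors of its elements and is closed under
$\circ$. Moreover, $\overline W=\cL\,\sigma_0$ for some $\sigma_0>0$ that commutes
with $\cL$.
\end{lemma}

\begin{proof}
By definition $\dim\cL=\dim\overline W$. So for every positive definite
$\sigma'\in\overline W$, the injective map $K\mapsto K\circ\sigma'$ sends $\cL$ onto
$\overline W$. In other words,
\begin{equation}\label{anyref}
 K\circ\sigma'\in\overline W\iff K\in\cL .
\end{equation}
Let $K\in\cL$ have largest eigenvalue $\lambda$, with projector $P$. Exponentiating
the map $A\mapsto(K-\lambda)\circ A$ shows that
$e^{s(K-\lambda)}\sigma e^{s(K-\lambda)}\in\overline W$. Letting $s\to\infty$ gives
$B=P\sigma P\in\overline W$.

For $\epsilon>0$, solve $K_\epsilon\circ(B+\epsilon\sigma)=B$. Then
$K_\epsilon\in\cL$ by~(\ref{anyref}), and $0\leq K_\epsilon\leq\I$ because
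$0\leq B\leq B+\epsilon\sigma$. Let $P+K'\in\cL$ be a limit point as $\epsilon\to0$.
Then $K'\circ B=0$, so $K'$ is supported on $P'=\I-P$. Compressing the equation for
$K_\epsilon$ by $P'$ gives $P'(K_\epsilon\circ\sigma)P'=0$. In the limit this reads
$K'\circ(P'\sigma P')=0$. Hence $K'=0$ and $P\in\cL$.

Subtracting a multiple of $P$ from $K$ merges its two largest eigenvalues. By
induction, all spectral projectors of $K$ lie in $\cL$. So $K^2\in\cL$, and
polarization gives closure under $\circ$.

For a Hermitian unitary $r\in\cL$, the map $A\mapsto rAr=2r\circ(r\circ A)-A$
preserves $\overline W$. Average $\sigma$ over the compact group generated by all
such $r$. The result $\sigma_0\in\overline W$ is positive definite. It commutes with
these $r$, which span $\cL$. By~(\ref{anyref}), $\overline W=\cL\,\sigma_0$.
\qed
\end{proof}

Let $\cL_m$ be the space $\cL$ for $W=V^{\otimes m}$ and $\sigma=\rho^{\otimes m}$.
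We record two facts about these spaces.

First, $\cL_1^{\otimes m}\subseteq\cL_m$. The operators $A$ with
$A\otimes\rho^{\otimes(m-1)}\in\overline{V^{\otimes m}}$ form a space that contains
$V$ and is not increased by enlargements. So it contains $\overline V$. Hence
$\cL_m$ contains $\cL_1$ acting on any one copy, and closure under $\circ$ gives the
products.

Second, the complex algebra generated by $\cL_1$ is the Koashi--Imoto algebra $\cA$.
Since $\rho_x\in\cL_1\sigma_0$ and $\sigma_0$ commutes with $\cL_1$, the generated
algebra is that of a decomposition, so it contains $\cA$. For the converse, let
$\cA_{\rm sa}$ be the Hermitian part of $\cA$ and put
$\omega=\bigoplus_c\I\otimes\omega_c$. The map $K\mapsto K\circ\rho$ sends
$\cA_{\rm sa}$ into $\cA_{\rm sa}\omega$, and onto it by dimension. So the space
$\cA_{\rm sa}\omega\supseteq V$ is not increased by enlargements, and
$\cL_1\subseteq\cA_{\rm sa}$.

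\begin{lemma}\label{bell}
Let $0<\eta<\frac14$. There are integers $h,s,j$ with $j\geq1/\eta$ and
$j>(1-\eta)(h+s)Q$, mutually orthogonal Bell projectors $\Phi_1,\dots,\Phi_{4^j}$ of
size $2^j$ on $\hil^{\otimes h}\otimes\hil^{\otimes h}$ that commute with
$\rho^{\otimes2h}$, and a projector $\Theta$ on $\hil^{\otimes2s}$ such that, with
$m=2h+2s$,
\[
 \Phi_b\otimes\Theta\in\cL_m\ \mbox{ for all }b,\qquad
 \sum_b\tr\big[(\Phi_b\otimes\Theta)\rho^{\otimes m}\big]\geq1-\eta/2 .
\]
\end{lemma}

\begin{proof}
Let $\cR_h$ be the real algebra generated by $\cL_1$ acting on the single copies of
$\hil^{\otimes h}$. It is closed under adjoints, and
$\cR_h+{\rm i}\cR_h=\cA^{\otimes h}$.

\textbf{1.} We first show that a few spare copies give access to all Hermitian
elements of $\cR_{2h}$. This is the usual matrix-unit argument for Jordan algebras;
cf.~\cite{HS84}. As $Q>0$, some Hermitian unitary $r\in\cL_1$ and some $K\in\cL_1$
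do not commute. Let $\xi\in\cL_1$ be the sign of $K-rKr$, taken to be $0$ on its
kernel. It is non-zero and anticommutes with $r$. The projectors
$p_\pm=\frac12(\xi^2\pm r\xi^2)$ lie in $\cL_1$. Together with $p_+\xi p_-$ and
$p_-\xi p_+$ they form $2\times2$ matrix units.

On two spare copies we obtain matrix units $E_{uv}$, with $u,v\in\{+,-\}^2$ and
$\sum_uE_{uu}=F$, where $F=\xi^2\otimes\xi^2$. For an operator $w$ on
$\hil^{\otimes2h}$ and $u\neq v$, put
$[w]_{uv}=w\otimes E_{uv}+w^\dagger\otimes E_{vu}$. For distinct $u,v,y$,
\begin{equation}\label{units}
 2\,[w]_{uv}\circ[w']_{vy}=[ww']_{uy} .
\end{equation}
If $u$ and $v$ differ in one position, then $E_{uv}+E_{vu}$ is $\xi\otimes p_\pm$ or
$p_\pm\otimes\xi$, so $[\I]_{uv}\in\cL_{2h+2}$. By~(\ref{units}) this holds for all
$u\neq v$. Consider the operators $w$ with $[w]_{uv}\in\cL_{2h+2}$ for all
$u\neq v$. By~(\ref{units}) they form a real algebra. It contains every
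$w\in\cL_1^{\otimes2h}$, because $[w]_{uv}=(w\otimes\I)\circ[\I]_{uv}$. So it
contains $\cR_{2h}$.

For Hermitian $w\in\cR_{2h}$ we have
$[w]_{uv}\circ[\I]_{uv}=w\otimes(E_{uu}+E_{vv})$, and therefore
$w\otimes F\in\cL_{2h+2}$. With $s$ spare pairs, the same argument applies inside
$\cL_m$ to each pair. Put
\[
 \Theta=\I-(\I-F)^{\otimes s}=\sum_{i=1}^s(\I-F)^{\otimes(i-1)}\otimes F\otimes\I .
\]
Products of commuting elements stay in $\cL_m$, so $w\otimes\Theta\in\cL_m$. We fix
$s$, independently of $h$, so that $\tr(\Theta\rho^{\otimes2s})\geq1-\eta/4$.

\textbf{2.} Next we find large matrix units in $\cR_h$. Write $\rho=\kappa\sigma_0$
with $\kappa\in\cL_1$. On the summand $c$, the operator $\kappa$ is a positive
multiple of $\bar\rho_c\otimes\I$. Let $\cB$ consist of the elements of $\cR_h$ that
commute with $\kappa^{\otimes h}$. They also commute with $\rho^{\otimes h}$. The
spectral projectors of $\kappa^{\otimes h}$ lie in $\cR_h$, and pinching by them
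shows that $\cB+{\rm i}\cB$ is the commutant of $\kappa^{\otimes h}$ in
$\cA^{\otimes h}$. This is a direct sum of full matrix algebras, one for each string
$c_1,\dots,c_h$ and each eigenvalue of $\bigotimes_i\bar\rho_{c_i}$. The matrix size
$\mu$ of a summand is the multiplicity of its eigenvalue.

Under $\rho^{\otimes h}$, the pairs consisting of a label $c$ and an eigenvector of
$\bar\rho_c$ are i.i.d. Permuting the eigenvectors among positions with equal labels
preserves the eigenvalue. For typical strings this produces $2^{hQ-o(h)}$ different
strings. Hence the summands with $\mu\geq2^{(1-\eta/4)hQ}$ have total weight tending
to $1$ as $h\to\infty$.

By the structure theorem for finite-dimensional real $*$-algebras of operators,
$\cB$ is a direct sum of algebras of $d_\alpha\times d_\alpha$ matrices over the
reals, the complex numbers or the quaternions. Each summand of $\cB+{\rm i}\cB$ is
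spanned by the image of one of these, so $\mu^2\leq4d_\alpha^2$. Put
$j=\lfloor(1-\eta/2)hQ\rfloor$. Then $2^j/d_\alpha$ tends to $0$ uniformly on a set
of indices $\alpha$ whose weight tends to $1$.

Embed the real $2^j\times2^j$ matrices in $\cB$ by repeating them
$\lfloor d_\alpha/2^j\rfloor$ times along the diagonal of each summand. This gives
matrix units $e_{uv}\in\cB$, with $1\leq u,v\leq2^j$. Put $\Gamma=\sum_ue_{uu}$. As
$\cB$ commutes with $\rho^{\otimes h}$, the $d_\alpha$ diagonal positions of a
summand have equal weight, and $\Gamma$ misses fewer than $2^j$ of them. So
$\tr(\Gamma\rho^{\otimes h})\to1$.

\textbf{3.} Let $\Phi=2^{-j}\sum_{u,v}e_{uv}\otimes e_{uv}$. Conjugate its first
factor by the $4^j$ products of bit flips and phase flips on $j$ qubits, which are
real matrices. We obtain orthogonal Bell projectors $\Phi_b\in\cR_{2h}$ that commute
with $\rho^{\otimes2h}$ and sum to $\Gamma\otimes\Gamma$. By step~1,
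$\Phi_b\otimes\Theta\in\cL_m$. All the required inequalities hold for large $h$.
\qed
\end{proof}

\myparagraph{Sharing the Extra Copies}
The number of enlargements needed for one block of $m$ copies may far exceed $m$. We
therefore take $t$ blocks and enlarge all of them at once. For a space
$W\ni\sigma$ on one block, let $W^{(\ell)}$ be the span of the products of $t$
elements of $W$ in which at most $\ell$ factors differ from $\sigma$. Enlargements
on $t$ blocks are taken with respect to $\sigma^{\otimes t}$.

\begin{lemma}\label{share}
Let $W'$ be an enlargement of $W$ and let $\ell\geq1$. For every $t$, a space
containing $W'^{(\ell)}$ is reached from $W^{(2\ell)}$ in $2\ell^2$ enlargements.
\end{lemma}

\begin{proof}
Let $W'=W+K\circ W$ and let $K_u$ denote $K$ acting on block $u$. For
$0\leq d<2\ell$ put $K^{[d]}=\sum_{u=1}^tu^dK_u$. Since
$K^{[d]}\circ\sigma^{\otimes t}\in W^{(1)}$, each $K^{[d]}$ may be used in an
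enlargement.

For $0\leq i\leq\ell$, let $U_i$ be the span of the products of the following form.
Outside a set $S$ of at most $2\ell-i$ blocks, all factors are $\sigma$. Inside $S$,
at most $i$ factors are taken from $K\circ W$ and the others from $W$. Then
$U_0=W^{(2\ell)}$ and $U_\ell\supseteq W'^{(\ell)}$. So it suffices to show that
\[
 U_{i+1}\subseteq U_i+\sum_{d<2\ell}K^{[d]}\circ U_i .
\]
A generator of $U_{i+1}$ that is not in $U_i$ has the form $K_u\circ A$, where $A$
is a generator of $U_i$ whose set $S$ contains $u$ and has at most $2\ell-i-1$
elements. Choose a polynomial $\varphi$ of degree less than $2\ell$ that equals $1$
at $u$ and $0$ on the rest of $S$. Then
\[
 K_u\circ A=\Big(\sum_v\varphi(v)K_v\Big)\circ A-\sum_{v\notin S}\varphi(v)\,K_v\circ A .
\]
The first term is a combination of the $K^{[d]}\circ A$. For $v\notin S$, the
product $K_v\circ A$ has the factor $K\circ\sigma\in W$ at $v$, so it lies in $U_i$.
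\qed
\end{proof}

\begin{proof}[of Lemma~\ref{force}]
Take $h,s,j,m$ and the projectors from Lemma~\ref{bell}. A block consists of $h+s$
copies from each side, and in this proof $\sigma=\rho^{\otimes m}$. Put
$W=V^{\otimes m}$, and suppose that $\overline W$ is reached from $W$ in $r$
enlargements. Apply Lemma~\ref{share} with $\ell=2^{r-1},\dots,2,1$. On $t$ blocks,
a space containing $\overline W^{(1)}$ is then reached from
$W^{\otimes t}\supseteq W^{(2^r)}$ in a number of enlargements that does not depend
on $t$. By Lemma~\ref{probe}, there is an integer $a$ such that, for every $t$ and
every scoring,
\begin{equation}\label{final}
 \beta_a(W^{\otimes t})\geq(1-\eta/2)\,\beta_0\big(\overline W^{(1)}\big).
\end{equation}

For ${\bf b}\in\{1,\dots,4^j\}^t$, let $B_{\bf b}$ be the average over $i$ of
$\Phi_{b_i}$ acting in block $i$. We use the scoring
$\Xi_{\bf b}=(\sigma^{\otimes t})^{1/2}B_{\bf b}(\sigma^{\otimes t})^{1/2}$. Consider
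the strategy that measures $\sum_bb\,\Phi_b\otimes\Theta\in\cL_m$ in every block and
uses the outcomes as its label, replacing each $0$ by $1$. The measurement of block
$i$ alone is basic for $\overline W^{(1)}$. By Lemma~\ref{rigid}, every
$\overline W^{(1)}$-equivalent POVM has this measurement as its $i$-th marginal. The
score depends only on the marginals, and the $\Phi_b$ commute with $\sigma$. Hence
\[
 \beta_0\big(\overline W^{(1)}\big)\geq\sum_b\tr\big[(\Phi_b\otimes\Theta)\sigma\big]
 \geq1-\eta/2 .
\]
By~(\ref{final}), $\beta_a(W^{\otimes t})>1-\eta$. So some strategy $M$ on $mt+a$
copies guarantees a score of at least $1-\eta$ against all
$V^{\otimes(mt+a)}$-equivalent POVMs.

Place the $a$ extra copies on the first side, and add $a$ unmeasured copies to the
second. As in the proof of~(\ref{idle}), this preserves the guarantee. Each side now
has $N=t(h+s)+a$ copies. For an outcome $k$ with label ${\bf b}$, let $\Phi_{k,i}$
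be $\Phi_{b_i}$ acting in block $i$. Finally, $j>(1-\eta)(h+s)Q$ and $a$ does not
depend on $t$, so $tj\geq(1-\eta)NQ$ for large $t$.
\qed
\end{proof}

\end{document}
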